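\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Fourier law and local thermal equilibrium in an alternate mass chain
without dynamical instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an autonomous Hamiltonian chain of harmonically bound particles
with alternate masses $m$ and $M$, whose elastic collisions are regulated by
auxiliary oscillators that exchange no energy. On an open invariant set of
states, every finite isolated chain is quasi-periodic and nearby orbits do not
separate, not even linearly. We prove that on this set the chain nevertheless
obeys the Fourier law, for every $m\ne M$ and any temperature difference, and
that the particles reach local thermal equilibrium even with non-Maxwellian
baths. For the infinite chain, which has no noise at all, we derive the heat
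equation and compute the heat current correlation exactly. No weak coupling or
dilute limit is taken.
\end{abstract}

\maketitle

Which dynamical properties a chain of interacting particles needs in order to
conduct heat normally is an old question, and the derivation of the Fourier law
from Hamiltonian mechanics is still listed as an open problem \cite{open}.

Numerical work has gradually weakened the requirements. Normal conduction was
first seen in a strongly chaotic chain \cite{cfvv}. It was later found in
polygonal channels \cite{polygon}, where the Lyapunov exponents vanish but the
particles are independent and cannot reach local thermal equilibrium. Li,
Casati, Wang and Prosen \cite{lcwp} observed both normal conduction and local
equilibrium in a non-chaotic interacting system, an alternate mass hard-point
gas with every second particle confined to a cell. They concluded that
exponential instability is not necessary. Their evidence is numerical, and their
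model is still linearly unstable.

For systems that exchange energy, the proofs known to us rely on noise in the
bulk \cite{kmp,gkr} or on chaos \cite{chaos,clo,pdz}. Canestrari, Liverani and
Olla \cite{clo} obtain the heat equation for the mean energy of a harmonic chain
in an external chaotic field, whose speed must diverge with the system size.
Peng, Deng and Zou \cite{pdz} obtain the Fourier law and local equilibrium for a
chain of dispersing billiards and pistons, after first taking a limit of rare
collisions. Without chaos, diffusion has been proved for a passive charge in a
reversible cellular automaton \cite{mkp} and for independent particles in a
random lattice Lorentz gas \cite{lefevere}. In neither case do collisions
redistribute energy.

In this paper we prove that the conclusion of Ref.~\cite{lcwp} is correct, and
that linear instability and mixing can be dispensed with as well. We do so with
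a chain built for the purpose; the particular model of Ref.~\cite{lcwp} remains
unsolved. Our chain is autonomous and has only nearest neighbour interactions,
of fixed strength. Its finite isolated versions are quasi-periodic. Yet the
stationary flux, the spreading of energy and the Green-Kubo formula all give the
same conductivity,
\begin{equation}
\kappa=\frac{2mM}{3(M-m)^2},
\label{kappa}
\end{equation}
and local thermal equilibrium holds whatever the energy distribution of the
baths.

The model is the following. Site $k$ carries a particle with displacement $x_k$
and mass $m_k$, equal to $m$ or $M\neq m$ according to the parity of $k$. Bond
$k$ joins sites $k$ and $k+1$ and carries two auxiliary oscillators, a
\emph{timer} $w_k$ and a \emph{switch} $y_k$. The energy is
\begin{equation}
H=\frac12\sum_k\Big[m_k\big(\dot x_k^2+\pi^2x_k^2\big)
+\dot w_k^2+\Omega(w_k)^2w_k^2+\dot y_k^2+\frac{\pi^2}{4}y_k^2\Big],
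\label{H}
\end{equation}
where $\Omega(w)=\pi$ for $w>0$ and $\Omega(w)=\pi/5$ for $w<0$. The
interactions are elastic reflections at thin, flat, two-sided walls in
configuration space:
\begin{equation}
x_k=\operatorname{sgn}(y_k)\,x_{k+1}\quad\text{if } w_k>0,
\qquad\qquad
y_k=0\quad\text{if } y_{k-1}y_{k+1}>0 .
\label{walls}
\end{equation}
Thus, while bond $k$ is \emph{open} ($w_k>0$), particle $k$ collides with
particle $k+1$ or with its mirror image, according to the side on which the
switch lies. A switch rebounds from the origin if its two neighbours lie on the
same side, and passes through otherwise. The timers and switches keep their own
energies, so all the heat is carried by the particles. The use of elastic
collisions to perform logical operations goes back to Ref.~\cite{ft}.

Whatever its amplitude, a timer is positive for a time $1$ and then negative for
a time $5$. A switch returns to the origin at intervals of $2$, whether it
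rebounds or not. We assume throughout that, for some choice of the origin of
time,
\begin{itemize}
\item[(a)] the positive swings of $w_k$ are centred at a distance less than
$1/4$ from the times $3n$ with $n\equiv k$;
\item[(b)] the zeros of $y_k$ lie at a distance less than $1/4$ from the
integers $t\not\equiv k$.
\end{itemize}
All congruences are modulo $2$. For a finite chain these conditions define an
open invariant set of positive Liouville measure. They place no restriction on
the particles.

On this set the motion can be solved. We call \emph{step} $n$ the opening of the
bonds $k\equiv n$ near time $3n$, and we observe the chain between steps, at the
times $3n+3/2$. Adjacent bonds are never open together, and $y_k$ does not vanish
while bond $k$ is open. The amplitude
\[
z_k=e^{i\pi t}\sqrt{m_k}\,(\pi x_k+i\dot x_k)
\]
is constant between collisions, and the energy of particle $k$ is
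$e_k=|z_k|^2/2$. Let $\sigma(k,n)$ be the sign of $y_k$ during step $n$. The
function $x_k-\sigma x_{k+1}$ is harmonic with half-period $1$, and a collision
only reverses its sign. Hence exactly one collision occurs during the opening
\cite{null}. The collision matrix acts on the velocities and leaves the
positions unchanged, since they lie on the wall. Whenever the collision occurs,
its effect is therefore
\begin{equation}
\begin{pmatrix}z_k\\ z_{k+1}\end{pmatrix}\mapsto
\begin{pmatrix}\epsilon_k\sqrt q&\sigma\sqrt p\\
\sigma\sqrt p&-\epsilon_k\sqrt q\end{pmatrix}
\begin{pmatrix}z_k\\ z_{k+1}\end{pmatrix},
\qquad p=\frac{4mM}{(M+m)^2},\quad q=1-p,
\label{gate}
\end{equation}
where $\epsilon_k=\operatorname{sgn}(m_k-m_{k+1})$. Note that $0<p<1$ and that
$\kappa=p/6q$. The signs $\eta(k,t)=\operatorname{sgn}y_k(t)$, taken at integer
times $t\equiv k$, obey
\[
\eta(k,t+1)=\eta(k,t-1)\,\eta(k-1,t)\,\eta(k+1,t).
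\]
This is the reversible Rule 150 automaton \cite{r150}. It is a discrete wave
equation, with general solution $\eta(k,t)=a(k-t)\,b(k+t)$, where $a,b=\pm1$.
Thus
\begin{equation}
\sigma(k,n)=a(k-3n)\,b(k+3n).
\label{sigma}
\end{equation}

The absence of instability follows at once. Isolate the particles $1,\dots,N$ by
holding the signs of $y_0$ and $y_N$ fixed, and follow the chain for two steps,
that is for a time $6$. Each timer returns to its initial state, each
$(y_k,\dot y_k)$ is multiplied by $\pm1$, and $z$ is multiplied by an orthogonal
matrix. These factors depend only on the initial signs of the switches. So the
time-$6$ map permutes $2^{N-1}$ open sets and is a linear isometry on each of
them, and some power of it acts on each set as a fixed orthogonal matrix. It
follows that \emph{every orbit is quasi-periodic, and the distance between nearby
orbits is exactly the same after every two steps}. In particular all Lyapunov
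exponents vanish and there is no mixing.

We now put the two ends in contact with heat baths, which take the place of bonds
$0$ and $N$. At each step $n\equiv0$ the value of $z_1$ is replaced by an
independent sample from a distribution $\nu_L$. At each step $n\equiv N$ the
value of $z_N$ is replaced by an independent sample from $\nu_R$. We only require
that $\nu_{L,R}$ be invariant under rotations of the complex plane and have
finite mean energies $T_{L,R}>0$. A Maxwellian bath is allowed, and so is a bath
that always delivers the same energy. The end switches $y_0$ and $y_N$ belong to
the baths. They satisfy (b), and at the origin they rebound or pass with
probability $1/2$, independently of everything else. The bulk remains
deterministic.

In the driven chain the waves that enter at time $t$ are
$a(-t)=\eta(0,t)\,b(t)$ and $b(N+t)=\eta(N,t)\,a(N-t)$. Each is a fresh fair sign
multiplied by a quantity fixed earlier. Hence, once the initial waves have left
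the chain, Eq.~(\ref{sigma}) holds with $a$ and $b$ sequences of independent fair
signs. We also consider the infinite chain, without baths, in which the switches
initially have independent fair signs. The same description of $\sigma$ then
holds at all times. Indeed, for independent $a$ and $b$ each successive switch
along the chain involves one new variable, so the initial signs have the required
distribution.

The signs (\ref{sigma}) are far from independent, since the whole space-time
array is determined by two sequences. The first point of the proof is that low
moments do not detect this. Let $G_n$ be the symmetric matrix of step $n$, made
of the blocks (\ref{gate}) and of a zero entry at each site refreshed by a bath.
Let
\[
f^k(n)=G_n\cdots G_1\delta_k ,
\]
where $\delta_k$ is the unit vector at site $k$. We shall also use this notation
when the steps are counted backwards from the time of observation, and the first
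step may have either parity. This changes nothing below, because reversing time
in (\ref{sigma}) interchanges $a$ and $b$. Brackets denote averages.

\medskip\noindent
(A) \emph{For any sites $k,l$, possibly equal, the average of a product of two
components of $f^k$ and two components of $f^l$, taken at any times, is the same
as if all the $\sigma(j,n)$ were independent fair signs. The same holds for a
product of two components of $f^k$.}
\medskip

To prove this, expand each component as a sum over paths which at each step
either stay or cross the adjacent open bond. The weight of a path is a non-random
number times the product of the $\sigma(j,n)$ over its crossings. Prolong the
shorter paths by letting them stay. For four paths, two from $k$ and two from
$l$, let $\Gamma$ be the set of the $(j,n)$ that are crossed an odd number of
times in total. For independent signs, $\av{\prod_\Gamma\sigma}$ is $1$ if
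$\Gamma$ is empty and $0$ otherwise. For the signs (\ref{sigma}) it vanishes
unless every line $j\pm3n=\mathrm{const}$ contains an even number of points of
$\Gamma$. It is enough to show that no non-empty $\Gamma$ has this property.

Suppose that one does, and let $(j,n)$ be a point of $\Gamma$ with the smallest
$n$. Before step $n$ every site is occupied by an even number of paths, because
this holds initially and is preserved by an even number of crossings. Just before
step $n$ the paths therefore form two pairs, one at site $j$ or $j+1$ and the
other at some site $i$. The two lines through $(j,n)$ must contain further points
$(j+3r,n+r)$ and $(j-3r',n+r')$ of $\Gamma$, with $r,r'\ge1$. A path moves by at
most one site per step. To make the first of these crossings it must be at a site
$\ge j+2r$ just before step $n$, and to make the second it must be at a site
$\le j+1-2r'$. Hence $i\ge j+2$ and $i\le j-1$, a contradiction. The case of two
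paths follows by adding two paths that never move. This proves (A). Arguments
with extreme points of this kind are familiar from algebraic dynamical systems
\cite{schmidt}.

From (A) and (\ref{gate}) we get $\av{f^k_l(n)^2}=\mathrm{Prob}(X_n=l)$. Here
$X_n$ is a random walk from $k$ which crosses the adjacent open bond with
probability $p$, and is absorbed when its site is refreshed. This is the type of
duality used for stochastic chains in Refs.~\cite{kmp,gkr}. Let $d_n=\pm1$ point
to the bond that opens next. It keeps its sign if the walker crosses and is
reversed otherwise. Until absorption,
\begin{equation}
Y_n=X_n+\frac{p}{2q}\,d_n
\label{Y}
\end{equation}
is therefore a martingale, with bounded increments of conditional variance $p/q$.

Let $S_k(n)$ be the probability that the walker survives $\lfloor n\rfloor$
steps, maximised over the parity of the first step. In the infinite chain
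$S_k=1$. In the finite chain,
\begin{equation}
S_k(n)\le CN^2/n,\qquad S_1(n),\,S_N(n)\le Cn^{-1/2}.
\label{survival}
\end{equation}
Here and below $C$ denotes constants that do not depend on $N$, $n$ or the sites.
Both bounds follow by optional stopping for $Y_n$ and $Y_n^2-np/q$. The mean exit
time from the chain is at most $CN^2$, which gives the first. A walker starting
at one end of an interval of length $R$ has mean exit time at most $CR$, and
leaves by the far end with probability at most $C/R$. Taking $R=\sqrt n$ gives
the second.

We can now describe the stationary state. Label by $\alpha$ the past actions of
the baths, let $\zeta_\alpha$ be the injected samples, and let $T_\alpha$ be
$T_L$ or $T_R$ accordingly. Following the steps backwards gives
\begin{equation}
z_k=\sum_\alpha u^k_\alpha\,\zeta_\alpha ,
\label{series}
\end{equation}
where $u^k_\alpha$ is the component of $f^k$ that is removed at $\alpha$, and
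$\sum_\alpha(u_\alpha^k)^2\le1$. For a chain started at a finite time, stop the
expansion at a fixed step $n_0$ after the initial waves have left. The energy at
step $n_0$ is at most the initial energy plus the injected energy, a bound that
does not involve the signs. Hence the remainder at step $n$ has mean square at
most a constant times $\sum_kS_k(n-n_0)$, which tends to zero. So from every
initial state satisfying (a) and (b) the distribution of $z$ and the mean
energies converge to those of (\ref{series}). The limit depends only on the
parity of the step.

The local temperature is
$T_k=\av{e_k}=\sum_\alpha\av{(u^k_\alpha)^2}T_\alpha$. Let $L_k$ and $R_k$ be its
values at sites $k$ and $k+1$ just before bond $k$ opens, and put
$\Delta_k=L_k-R_k$. One step of the walk gives $R_{k-1}=L_k-p\Delta_k$ and
$L_{k+1}=R_k+p\Delta_k$, while $L_1=T_L$ and $R_{N-1}=T_R$. These equations force
$\Delta_k$ to be a constant $\Delta$, and
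\begin{equation}
\Delta=\frac{T_L-T_R}{1+(N-2)q},\qquad
L_k=T_L-(k-1)q\Delta,\qquad R_k=L_k-\Delta .
\label{profile}
\end{equation}
The profile is linear: $T_k=T(k/N)+O(1/N)$ with $T(\xi)=(1-\xi)T_L+\xi T_R$.

This temperature describes a true local equilibrium. \emph{Take a fixed number of
distinct sites $k_i$, neighbouring or not, with $k_i/N\to\xi_i\in(0,1)$ as
$N\to\infty$. In the stationary state their joint distribution converges to a
product of Gibbs distributions, with densities proportional to
$\exp[-e_{k_i}/T(\xi_i)]$, whatever $\nu_L$ and $\nu_R$ may be.} The proof rests
on the following estimate, valid in the finite and in the infinite chain.

\medskip\noindent
(B) \emph{For $n\ge1$ one has
$\av{f^k_l(n)^4}\le Cn^{-1}S_k(n/4)\,S_l(n/4)$.}
\medskip

By (A) we may take independent signs, and we then adapt the method of Nash
\cite{nash}. Write $f=f^k$ and $F_n(i,j)=\av{f_i(n)^2f_j(n)^2}$, with $F_n=0$
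outside the chain. Put $\omega(i,j)=1+2\delta_{ij}$ and $\phi_n=F_n/\omega$. On
symmetric functions use the scalar product $(\phi,\psi)=\sum\omega\phi\psi$. Let
\[
A_n=(\phi_n,\phi_n),\qquad \mu_n=\sum F_n=\av{|f(n)|^4}.
\]
Then $\mu_n$ is non-increasing, $\mu_n\le S_k(n)$ and $A_n\le\mu_n^2$.

Step $n$ divides $\mathbb Z$ into the pairs $\{j,j+1\}$ with $j\equiv n$, and
hence $\mathbb Z^2$ into $2\times2$ blocks. It acts on $F$ block by block. A
block that involves a site outside the chain is set to zero. On any other
off-diagonal block the action is $K\otimes K$, where
$K=\left(\begin{smallmatrix}q&p\\p&q\end{smallmatrix}\right)$ has eigenvalues $1$
and $q-p$. On a diagonal block, whose sites we label $1$ and $2$, averaging over
$\sigma$ in (\ref{gate}) gives
\begin{equation}
F_{11}'=q^2F_{11}+6pq\,F_{12}+p^2F_{22},\qquad
F_{12}'=pq\,(F_{11}+F_{22})+(1-6pq)F_{12},
\label{block}
\end{equation}
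and similarly for $F'_{22}$. In terms of $\phi$ this map is symmetric for our
scalar product, with eigenvalues $1$, $q-p$ and $1-8pq$. Every step is thus a
symmetric contraction, and $D_n=A_{n-1}-A_n\ge0$.

Since $|q-p|<1$, the loss of squared norm in an off-diagonal block bounds, up to
a constant, the squared differences of $\phi$ along the edges of that block, both
before and after the step. Every nearest neighbour edge of the half-plane $i<j$
lies in an off-diagonal block of step $n$ or of step $n+1$. With sums restricted
to this half-plane, we get
\[
\sum|\nabla\phi_n|^2\le C(D_n+D_{n+1}).
\]
For a finitely supported $\psi$, the value $|\psi(i,j)|$ is at most the sum of
$|\nabla\psi|$ along the row of smaller $i$. It is also at most the sum along the
column of larger $j$. Multiplying the two bounds gives
$\sum\psi^2\le(\sum|\nabla\psi|)^2$. The choice $\psi=\phi^2$ yields
$\sum\phi^4\le C\sum\phi^2\sum|\nabla\phi|^2$. By H\"older's inequality,
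$(\sum\phi^2)^3\le(\sum\phi)^2\sum\phi^4$. Therefore $O_n=\sum_{i<j}\phi_n^2$
satisfies
\[
O_n^2\le C\mu_n^2\,(D_n+D_{n+1}).
\]
It remains to control the diagonal. The second equation in (\ref{block}) gives
$pq(F_{11}+F_{22})\le F_{12}'+F_{12}$. The diagonal term of a site that is about
to be refreshed is bounded by $D_{n+1}$. Hence
$A_n\le C(O_n+O_{n+1}+D_{n+1})$. Using $D_{n+1}\le\mu_n^2$, we obtain
\[
A_{n+2}^2\le A_n^2\le C\mu_n^2\,(A_{n-1}-A_{n+2}).
\]
Fix $n_1$ and put $B=C\mu_{n_1}^2$ with $C\ge1$, so that $B\ge A_{n_1}$. After
step $n_1$ the quantity $1/A_n$ grows by at least $1/(2B)$ every three steps. If
$A_n$ falls by more than half, this follows from $A_n\le B$; otherwise it follows
from the last inequality. Taking $n_1=\lfloor n/2\rfloor$ gives
\begin{equation}
A_n\le \frac{C\,S_k(n/2)^2}{n+1}.
\label{nash}
\end{equation}
Finally, the steps being symmetric,
$F_n(l,l)=3(\phi_{\lfloor n/2\rfloor},\tilde\phi_{\lceil n/2\rceil})$, where
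$\tilde\phi$ starts from site $l$ and uses the steps in reverse order. The
Schwarz inequality and (\ref{nash}) prove (B).

We return to local equilibrium. For given signs, (\ref{series}) is a sum of
independent terms, and its covariance is determined by
\[
\Theta_{kl}=\sum_\alpha u^k_\alpha u^l_\alpha T_\alpha .
\]
We show that $\Theta$ does not fluctuate and that no single term dominates. For
the first point, (A) allows us to compute
$\av{(\Theta_{kl}-\delta_{kl}T_k)^2}$ with independent signs. Write $f=f^k$ and
$g=f^l$, and let $h(i,n)$ be the mean energy at site $i$, $n$ steps before the
observation. Define $\mathcal M_n$ as $\sum_ih(i,n)f_i(n)g_i(n)$ plus the terms
of $\Theta_{kl}$ removed in the first $n$ backward steps. Then
$\mathcal M_0=\delta_{kl}T_k$ and $\mathcal M_n\to\Theta_{kl}$ boundedly. By
(\ref{gate}) and the equations for the mean energy,
\[
\mathcal M_n-\mathcal M_{n-1}=\sqrt{pq}\sum_{j}\epsilon_j\,\sigma(j,n)\,
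[h(j,n)-h(j+1,n)]\,(f_jg_{j+1}+f_{j+1}g_j),
\]
where the sum runs over the open bonds and $f,g$ are taken at step $n-1$. For
independent signs all these terms are orthogonal, so
\begin{equation}
\av{(\Theta_{kl}-\delta_{kl}T_k)^2}\le
\max|h(j,n)-h(j+1,n)|^2\sum_{n\ge0}\sum_i\av{f_i(n)^4+g_i(n)^4},
\label{var}
\end{equation}
the maximum being over open bonds. By (\ref{profile}) the first factor is
$\Delta^2\le CN^{-2}$. By (B) and (\ref{survival}) the sum is at most
$2+CN\sum_{n\ge1}n^{-1}\min(1,N^2/n)\le CN\log N$. The left side of (\ref{var})
is thus $O(N^{-1}\log N)$.

For the second point, let $\ell\ge1$ be the distance from $k$ to the nearer end
of the chain. Nothing reaches an end in fewer than $\ell$ steps, so (B) and
(\ref{survival}) give
\begin{equation}
\sum_\alpha\av{(u^k_\alpha)^4}\le\sum_{n\ge\ell}\av{f^k_1(n)^4+f^k_N(n)^4}
\le C\sum_{n\ge\ell}n^{-3/2}\le C\ell^{-1/2}.
\label{small}
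\end{equation}
Now fix complex numbers $\lambda_i$ and set
$\lambda_\alpha=\sum_i\lambda_iu^{k_i}_\alpha$. The sum
$\sum_\alpha|\lambda_\alpha|^2$ is bounded, and by (\ref{small})
$\max_\alpha|\lambda_\alpha|\to0$ in probability. By rotation invariance, the
characteristic function of $\zeta_\alpha$ is
$\exp[-T_\alpha|\lambda|^2/2+o(|\lambda|^2)]$ as $\lambda\to0$. For given signs,
the joint characteristic function of the $z_{k_i}$ is therefore
\[
\exp\Big[-\frac12\sum_{i,j}\bar\lambda_i\lambda_j\Theta_{k_ik_j}\Big]+o(1),
\]
with an error that tends to zero in probability. By (\ref{var}), its average
converges to $\exp[-\sum_iT(\xi_i)|\lambda_i|^2/2]$. This proves local thermal
equilibrium.

The heat flux can be read from (\ref{profile}). Each bond opens once in a time
$6$ and transfers the mean energy $p\Delta$. For every $N\ge2$ and all $T_L,T_R$,
\begin{equation}
\av{J}=\frac{p\,(T_L-T_R)}{6\,[1+(N-2)q]},\qquad
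\lim_{N\to\infty}N\av{J}=\kappa\,(T_L-T_R).
\label{fourier}
\end{equation}
This is the Fourier law, with the conductivity (\ref{kappa}).

We next consider how energy diffuses in the infinite chain, where all randomness
is in the initial state. Let $T_0$ be a positive, bounded Lipschitz function and
let $N$ be a scale parameter. After step $0$, take
$z_k=\sqrt{T_0(k/N)}\,\zeta_k$. The $\zeta_k$ are independent of each other and
of the switches, with any common rotation invariant distribution of mean energy
$1$. \emph{After $n=\lfloor N^2t/3\rfloor$ steps, with $t>0$, the joint
distribution at any fixed number of distinct sites with $k_i/N\to\xi_i$ converges
to a product of Gibbs distributions at the temperatures $T(\xi_i,t)$, where $T$
is the bounded solution of}
\begin{equation}
\partial_tT=\kappa\,\partial_\xi^2T,\qquad T(\xi,0)=T_0(\xi).
\label{heat}
\end{equation}

The proof is the same, with the initial sites in place of the labels $\alpha$.
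Three points have to be checked. First, the mean energy is $\av{T_0(X_n/N)}$. It
converges to $T(\xi,t)$ by the martingale central limit theorem for (\ref{Y}),
since $np/q\simeq2\kappa N^2t$. Second, the differences of $h$ in (\ref{var}) are
at most $C/N$. To see this, run two walkers from adjacent sites independently
until their directions agree, which happens with probability $2pq$ at each step,
and then move them in parallel. Their mean distance stays bounded. Third, we use
(B) for $|i-k|\le R$ and Chebyshev's inequality for the walk elsewhere. With
$R=r^{2/3}$ this gives
\[
\sum_i\av{f^k_i(r)^4}\le CR/r+Cr/R^2\le Cr^{-1/3}.
\]
This bound replaces (\ref{small}), and it makes the right side of (\ref{var}),
summed up to step $n$, of order $N^{-2/3}$. The statement follows. In the same
way, if one site of a chain in equilibrium is given extra energy, the mean excess
spreads exactly as the distribution of $X_n$. Its second moment grows as
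$2\kappa t$, where $t=3n$.

The Green-Kubo formula can also be evaluated exactly. Take the infinite chain
with the particles in equilibrium at temperature $T$. Let $j_k(n)$ be the energy
that crosses bond $k$ to the right in step $n$. The correlation function of the
total current, per site, is
\[
\mathcal C(n)=\frac12\sum_{l=0,1}\sum_k\av{j_k(n)\,j_l(0)}.
\]
We follow Helfand \cite{helfand}. Let $U=G_n\cdots G_1$ and let $\Pi_k$ project
on the sites to the right of bond $k$. The energy $Q_k$ that crosses this bond in
$n$ steps is $z^\dagger B_kz/2$, where $B_k=U^{\mathsf T}[\Pi_k,U]$ is a
symmetric matrix with finitely many non-zero entries. For given signs the
amplitudes remain independent Gaussians, so each $j_k(n)$ has mean zero, and the
mean of $Q_kQ_l$ is
\[
T^2\operatorname{tr}B_kB_l=T^2\sum_{i,j}U_{ij}^2\,
(1_{i>k}-1_{j>k})(1_{i>l}-1_{j>l}).
\]
We average over the signs, sum over $k$, and use the invariance under
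translation by two sites:
\[
\frac12\sum_{l=0,1}\sum_k\av{Q_kQ_l}=T^2\av{(X_n-X_0)^2}.
\]
This identity holds for every block of consecutive steps. Taking second
differences in $n$ shows that $\mathcal C(n)$ is $T^2$ times the correlation of
two increments of the walk that are $n$ steps apart. An increment equals the
current direction with probability $p$ and is zero otherwise. A non-zero
increment preserves the direction, whose mean is then multiplied by $p-q$ at each
further step. Hence
\begin{equation}
\mathcal C(0)=pT^2,\qquad \mathcal C(n)=p^2(p-q)^{n-1}T^2\quad(n\ge1).
\label{corr}
\end{equation}
As a step lasts a time $3$, the Green-Kubo sum is
\begin{equation}
\frac1{3T^2}\Big[\frac12\mathcal C(0)+\sum_{n\ge1}\mathcal C(n)\Big]
=\frac{p}{6q}=\kappa ,
\end{equation}
in agreement with (\ref{fourier}) and (\ref{heat}). An exponential decay of the
current correlation was seen numerically in Ref.~\cite{lcwp}, where it was
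regarded as a transient. Equation (\ref{corr}) shows that in an infinite system
without any instability it can be exact at all times.

Finally we comment on the mass ratio and on the timing conditions. The
conductivity is finite and positive for every $m\ne M$, and no arithmetic
condition on $m/M$ is needed. It vanishes as $m/M\to0$ and diverges as $m\to M$.
At $m=M$ the collisions merely exchange the energies, and the flux
$(T_L-T_R)/6$ is independent of $N$.

Conditions (a) and (b) select a small part of phase space when $N$ is large, and
we make no claim about the rest. They can be removed at the price of one
non-local degree of freedom. Replace all the timers by a single oscillator $W$,
and give it and the switches the frequency $\pi$. Let bond $k$ be open when
$(-1)^kW>0$. Let $y_k$ pass through the origin only when bond $k$ is closed and
$y_{k-3}y_{k+3}<0$, with three switches belonging to each bath. For almost every
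initial state, each half-period of $W$ is then one step, and
$\sigma(k,n+1)=\sigma(k,n-1)\,\sigma(k-3,n)\,\sigma(k+3,n)$. This leads again to
(\ref{gate}) and (\ref{sigma}), so the results above hold with steps of duration
$1$ instead of $3$.

In conclusion, we have proved the Fourier law and local thermal equilibrium for a
Hamiltonian chain of colliding particles whose finite isolated versions are
quasi-periodic. The auxiliary oscillators neither thermalize nor carry heat, and
the dynamics produces no randomness. Randomness supplied by the initial state or
by the baths is transported rigidly along the chain, much as in the infinite
ideal gas \cite{vs}, and the particles meet it as a sequence of fresh signs.
Normal heat conduction therefore requires neither exponential nor linear
instability, nor mixing of the finite system.

\begin{thebibliography}{99}
\bibitem{null} We take the opening to be a half-open time interval. If
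$x_k-\sigma x_{k+1}$ vanishes identically, the matrix in Eq.~(\ref{gate}) leaves
$z$ unchanged. With this convention Eq.~(\ref{gate}) holds for all $z$.
\end{thebibliography}

\end{document}
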